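\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\title{Forman curvature, Euler characteristic and finiteness of $5$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forman curvature is a Ricci-type curvature defined on the edges of a cell complex. De Loera, Eddy, Robertson and Samper showed that the convex $d$-polytopes with positive Forman curvature are finite in number for $d=3,4$ and infinite in number for $d\geq 6$, and they conjectured finiteness for $d=5$. We prove their conjecture. More generally, we show that every closed $4$-manifold has only finitely many polytopal decompositions with positive Forman curvature. The main tool is a Gauss--Bonnet type inequality, which bounds the total curvature and the vertex degrees of a polytopal $4$-manifold by its Euler characteristic. We also determine exactly the largest number of vertices of a connected polytopal complex with positive Forman curvature and a vertex of given degree.
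\end{abstract}

\section{Introduction}

A recurring question in discrete geometry is whether positive curvature leaves room for only finitely many objects of a given kind. For the combinatorial curvature of planar graphs, the question goes back to Higuchi \cite{Higuchi}. DeVos and Mohar \cite{DM} proved that, apart from prisms and antiprisms, the positively curved examples have boundedly many vertices, and Ghidelli \cite{Ghidelli} obtained the optimal bound $208$. Lu and Wang \cite{LW} proved a finiteness theorem for planar graphs of minimum degree at least three with positive Lin--Lu--Yau curvature.

For cell complexes of any dimension, Forman \cite{Forman} derived a Ricci curvature from a combinatorial Bochner formula. It assigns an integer $\kappa(e)$ to each edge $e$, see Definition \ref{def:forman}. A complex or a convex polytope is called \emph{Forman-positive} if $\kappa(e)>0$ for all its edges. Forman proved a Bonnet--Myers theorem for this curvature, and Jost and M\"unch \cite{JM} extended it. Their diameter bounds depend on the number of cells around a vertex or an edge. Since this number is unbounded already for polytopes of a fixed dimension, finiteness does not follow from them.

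This paper is concerned with the number of Forman-positive $d$-polytopes, always counted up to combinatorial equivalence. The problem was raised by De Loera, Eddy, Robertson and Samper \cite{DERS}. They proved that this number is finite for $d=3,4$ and infinite for every $d\geq 6$. They also showed that a Forman-positive polytope with average vertex degree $\rho$ satisfies
\begin{equation}\label{eq:DERS}
f_0\leq 2^{O(\rho^2)},
\end{equation}
where $f_0$ is the number of vertices. In the one remaining dimension, they settled the case of simplicial polytopes and proposed the following conjecture \cite[Section 1.3]{DERS}.

\begin{conjecture}[De Loera, Eddy, Robertson and Samper]\label{conj}
There are only finitely many Forman-positive $5$-polytopes.
\end{conjecture}

Our main result confirms Conjecture \ref{conj}.

\begin{theorem}\label{thm:main}
Every Forman-positive $5$-polytope has average vertex degree less than $100$ and has fewer than $10^{159}$ vertices.
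\end{theorem}

We do not expect these constants to be close to optimal. Together with the results of \cite{DERS}, Theorem \ref{thm:main} decides the finiteness question in all dimensions.

\begin{corollary}\label{cor:alldim}
Let $d\geq 3$. The number of Forman-positive $d$-polytopes is finite if and only if $d\leq 5$.
\end{corollary}

Our proof uses the convexity of the facets, but not that of the polytope as a whole. It therefore applies to every \emph{polytopal $4$-manifold}, that is, to every decomposition of a closed connected $4$-manifold into polytopes meeting face to face (see Section \ref{sec:prelim}).

\begin{theorem}\label{thm:manifold}
A Forman-positive polytopal $4$-manifold $X$ has at most $\max\{\chi(X),10^{167}\}$ vertices, where $\chi(X)$ is its Euler characteristic. In particular, each closed connected $4$-manifold has only finitely many Forman-positive polytopal decompositions.
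\end{theorem}

No bound independent of $\chi(X)$ is possible, by Example \ref{ex:power}. The second assertion fails for the sphere of each dimension at least five, by Corollary \ref{cor:alldim}.

Theorems \ref{thm:main} and \ref{thm:manifold} rest on two estimates. The first is a Gauss--Bonnet type inequality, which holds without any assumption on the curvature. We write $d_x$ for the degree of a vertex $x$.

\begin{theorem}\label{thm:GB}
Every polytopal $4$-manifold $X$ satisfies
\begin{equation}\label{eq:GB}
9\sum_{e}\kappa(e)+\sum_{x}\left(d_x^2-108\,d_x+450\right)\leq 450\,\chi(X),
\end{equation}
where the sums run over all edges and over all vertices of $X$, respectively.
\end{theorem}

For polytopes, it follows that large degrees force the average curvature to be very negative.

\begin{corollary}\label{cor:average}
A $5$-polytope with average vertex degree $\rho$ and average Forman curvature $\mathcal K$ satisfies $\rho+\frac92\mathcal K<108$.
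\end{corollary}

Let us describe the idea behind Theorem \ref{thm:GB}. In a simplicial $5$-polytope, the Dehn--Sommerville relation $f_2=4f_1-10f_0+20$ shows that an average edge lies in fewer than twelve $2$-faces. This is too few to offset the negative effect of large degrees on the curvature. For general polytopes the relation is not available, and quadrilaterals cause a new difficulty: the $n$-cube has curvature $2$ for every $n$, although it has no triangles. One has to exclude $5$-polytopes whose $2$-skeleton is close to that of a large cube. We do so by counting the $3$-cells around the non-triangular $2$-cells in two ways. Summing Kalai's rigidity inequality \cite{Kalai87} over the $4$-cells shows that, under positive curvature and large degrees, almost all $2$-cells are quadrilaterals lying in exactly three $3$-cells. On the other hand, the vertex links then have almost complete graphs, and we show that this forces the average quadrilateral to lie in more $3$-cells.

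The second estimate bounds the number of vertices by the degree of a single vertex, in any dimension. Here $\mathrm e$ denotes Euler's number.

\begin{theorem}\label{thm:volume}
Let $X$ be a connected Forman-positive polytopal complex with a vertex of degree $\delta\geq 1$. Then
\begin{equation}\label{eq:volume}
f_0(X)\leq 1+\delta\lfloor \mathrm e\,\delta!\rfloor .
\end{equation}
For every $\delta\geq 1$ there is such a complex, of dimension at most two, for which equality holds.
\end{theorem}

This improves \eqref{eq:DERS} to $f_0\leq 2^{O(\delta\log\delta)}$, with the minimum degree in place of the average degree. The proof uses the comparison of Forman and Ollivier curvature by Jost and M\"unch \cite{JM}. It is a quantitative form of the argument by which M\"unch and Wojciechowski \cite[Theorem 4.19]{MW} deduce finiteness of the measure from a Laplacian comparison.

Section \ref{sec:prelim} fixes the notation and records the facts we need about links and about $4$-polytopes. Theorem \ref{thm:GB} is proved in Section \ref{sec:GB} and Theorem \ref{thm:volume} in Section \ref{sec:volume}. The finiteness results are derived in Section \ref{sec:app}.

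\section{Preliminaries}\label{sec:prelim}

This section contains the definitions of polytopal complexes and Forman curvature, the local structure of polytopal $4$-manifolds, and Kalai's inequality.

\subsection{Forman curvature}

\begin{definition}[Polytopal complex]\label{def:complex}
A \emph{polytopal complex} is a finite regular CW complex $X$ such that
\begin{itemize}
\item[(i)] each closed cell, together with its faces, is combinatorially equivalent to a convex polytope;
\item[(ii)] the intersection of two closed cells is either empty or a closed cell.
\end{itemize}
\end{definition}

We call (ii) the \emph{intersection property}. It has the following consequences. The graph of $X$ is simple, and each cell is determined by its vertices. A set of vertices that lies in some cell lies in a unique smallest cell. An edge with both ends in a cell is an edge of that cell. Two distinct edges lie in at most one common $2$-cell.

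We write $f_i$ for the number of $i$-cells. For $i<j$, we write $f_{ij}$ for the number of pairs consisting of an $i$-cell and a $j$-cell containing it. The number of edges of a $2$-cell $F$ is denoted by $|F|$. Thus $f_{01}=2f_1=\sum_x d_x$ and $f_{02}=f_{12}=\sum_F|F|$. The same notation is used for a convex polytope, which we identify with its boundary complex.

\begin{definition}[Forman curvature \cite{Forman,DERS}]\label{def:forman}
Two distinct edges of $X$ are \emph{parallel} if they share a vertex but lie in no common $2$-cell, or if they lie in a common $2$-cell but share no vertex. The \emph{Forman curvature} of an edge $e$ is
\[
\kappa(e):=2+\#\{2\text{-cells containing }e\}-\#\{\text{edges parallel to }e\}.
\]
\end{definition}

As $\kappa$ takes integer values, $X$ is Forman-positive if and only if $\kappa\geq 1$.

A \emph{corner} at a vertex $x$ is an unordered pair of distinct edges containing $x$. It is \emph{open} if the two edges lie in no common $2$-cell. Let $m(e)$ be the number of open corners containing the edge $e$, let $m_x$ be the number of open corners at $x$, and put $M:=\sum_x m_x$. The corners at $x$ that are not open correspond bijectively to the $2$-cells containing $x$. Hence
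\begin{equation}\label{eq:corners}
\sum_x\binom{d_x}{2}=f_{02}+M.
\end{equation}
A $2$-cell $F\supset e$ has $|F|-3$ edges disjoint from $e$, and different $2$-cells give different edges. Therefore
\begin{equation}\label{eq:kappa}
\kappa(e)=2+\sum_{F\supset e}(4-|F|)-m(e).
\end{equation}
Summing over all edges gives the following identity, which is equivalent to the formula for the average curvature in \cite[Section 2.1]{DERS}:
\begin{equation}\label{eq:total}
\sum_e\kappa(e)=2f_1+\sum_F|F|(4-|F|)-2M.
\end{equation}

\subsection{Polytopal $4$-manifolds}

A \emph{polytopal $4$-manifold} is a polytopal complex whose underlying space is a connected topological $4$-manifold without boundary. The boundary complex of a $5$-polytope is an example, with $\chi=2$.

Let $\sigma$ be a $k$-cell of a polytopal $4$-manifold $X$. The cells $\tau$ strictly containing $\sigma$, each regarded as the face figure $\tau/\sigma$, form a polytopal complex $\lk(\sigma)$, the \emph{link} of $\sigma$ (see \cite{Bjorner,Ziegler}). The barycentric subdivision of $\lk(\sigma)$ is the link of a $k$-simplex in the barycentric subdivision of $X$. Hence it is a homology $(3-k)$-manifold with the homology of the sphere $S^{3-k}$, see \cite[\S 63]{Munkres}. Polyhedral homology manifolds of dimension at most two are manifolds, and the graph of a polytopal complex is simple. This gives the following standard facts, which are all we use of the topology of $X$.

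\begin{proposition}\label{prop:links}
Let $X$ be a polytopal $4$-manifold.
\begin{itemize}
\item[(i)] Every $3$-cell lies in exactly two $4$-cells.
\item[(ii)] The link of a $2$-cell $F$ is a cycle of some length $c(F)\geq 3$. Thus $F$ lies in exactly $c(F)$ cells of dimension $3$, and in as many of dimension $4$.
\item[(iii)] The link of an edge is a $2$-sphere. In particular, its graph is simple and planar.
\item[(iv)] The link of a vertex has Euler characteristic $0$.
\end{itemize}
\end{proposition}

Summing the Euler relations of the links in (iii) and in (iv), and writing out $\chi=\chi(X)$, we get
\begin{equation}\label{eq:DS}
f_{14}=2f_1-f_{02}+f_{13},\qquad f_{04}=2f_1-f_{02}+f_{03},\qquad f_4=\chi-f_0+f_1-f_2+f_3.
\end{equation}

\subsection{Kalai's inequality}

The following theorem is a consequence of the rigidity theory of polytopes.

\begin{theorem}[{Kalai \cite[Theorem 1.4]{Kalai87}}]\label{thm:kalai}
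Every convex $4$-polytope $G$ satisfies
\[
\sum_{F\subset G}(|F|-3)+f_1(G)-4f_0(G)+10\geq 0,
\]
where the sum runs over the $2$-faces of $G$.
\end{theorem}

\section{Total Forman curvature of polytopal $4$-manifolds}\label{sec:GB}

In this section we prove Theorem \ref{thm:GB}. Throughout, $X$ is a polytopal $4$-manifold and $\chi=\chi(X)$. Let $p_3$ be the number of triangular $2$-cells, and put
\[
L:=\sum_{F:\,|F|\geq 5}(|F|-4),\qquad Z:=\sum_F(|F|-3)\bigl(c(F)-3\bigr).
\]
Both numbers are non-negative, the second by Proposition \ref{prop:links}(ii). We bound $Z$ from above using the $4$-cells, and from below using the vertex links.

\subsection{An estimate from the $4$-cells}

The first step is to sum Theorem \ref{thm:kalai} over all $4$-cells. For $5$-polytopes this is an instance of Kalai's convolution of flag inequalities \cite{Kalai88}; see \cite{Kalai90} for its application to small faces.

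\begin{proposition}\label{prop:upper}
We have
\[
p_3-L+\tfrac23 Z\leq 4f_1-10f_0+10\chi .
\]
\end{proposition}

\begin{proof}
Put $B:=4f_1-10f_0+10\chi$ and $U:=\sum_F(|F|-3)\,c(F)$. A $2$-cell $F$ lies in $c(F)$ cells of dimension $4$, so Theorem \ref{thm:kalai} gives
\[
0\leq U+f_{14}-4f_{04}+10f_4 .
\]
Substituting the three relations \eqref{eq:DS}, we obtain
\begin{equation}\label{eq:step1}
0\leq B+3f_{02}-10f_2+U+\left(f_{13}-4f_{03}+10f_3\right).
\end{equation}

For a $3$-cell $R$, put $D(R):=\sum_{F\subset R}(|F|-3)$. Then $\sum_R D(R)=U$, because $F$ lies in $c(F)$ cells of dimension $3$. By Euler's formula for $R$,
\[
D(R)=2f_1(R)-3f_2(R)=3f_0(R)-6-f_1(R).
\]
Since $2f_1(R)\geq 3f_0(R)$, this yields $f_0(R)-4\geq\frac23D(R)$. Therefore
\[
D(R)+f_1(R)-4f_0(R)+10=-(f_0(R)-4)\leq-\tfrac23D(R).
\]
Summing over all $3$-cells gives
\[
U+f_{13}-4f_{03}+10f_3\leq-\tfrac23U=-\tfrac23Z-2\sum_F(|F|-3).
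\]
We insert this into \eqref{eq:step1} and use $3f_{02}-10f_2=\sum_F(3|F|-10)$. The result is
\[
0\leq B+\sum_F(|F|-4)-\tfrac23Z=B-p_3+L-\tfrac23Z. \qedhere
\]
\end{proof}

\begin{remark}
For simplicial $X$ we have $L=Z=0$, and equality holds at every step. So Proposition \ref{prop:upper} extends the Dehn--Sommerville relation $f_2=4f_1-10f_0+10\chi$ to an inequality for all polytopal $4$-manifolds.
\end{remark}

\subsection{An estimate from the vertex links}

The aim of this subsection is the following bound.

\begin{proposition}\label{prop:lower}
We have
\[
f_{02}\leq 8f_1+9p_3+2M+4Z.
\]
\end{proposition}

Fix a vertex $x$ and put $Q:=\lk(x)$. The cells of $Q$ of dimension $0,1,2,3$ correspond to the cells of $X$ of dimension $1,2,3,4$ that contain $x$. We call them the \emph{vertices}, \emph{edges}, \emph{polygons} and \emph{facets} of $Q$. Each facet is a convex $3$-polytope, and each polygon lies in exactly two facets. The edge of $Q$ corresponding to a $2$-cell $F$ lies in $c(F)$ polygons. Moreover, $Q$ has $d_x$ vertices and exactly $m_x$ pairs of non-adjacent vertices.

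We first show that $Q$ has many polygons when its graph is almost complete.

\begin{lemma}\label{lem:polygons}
We have $f_2(Q)\geq 2f_1(Q)-2d_x-m_x$.
\end{lemma}

\begin{proof}
Let $G$ be a facet of $Q$. Give a pair of non-adjacent vertices of $G$ the weight $\frac12$ if it lies in a polygon of $G$, and the weight $1$ otherwise. Let $w(G)$ be the total weight of these pairs.

Such a pair is also non-adjacent in $Q$, by the intersection property. The smallest cell of $Q$ containing it is a polygon or a facet. In the first case the pair lies in exactly two facets and has weight $\frac12$ in each. In the second case it lies in exactly one facet. Hence
\begin{equation}\label{eq:weights}
\sum_G w(G)\leq m_x .
\end{equation}

We claim that $w(G)\geq n-4$, where $n:=f_0(G)\geq4$. Note that
\[
\binom n2-(3n-6)=\tfrac12(n-3)(n-4).
\]
If $G$ is simplicial, then it has $3n-6$ edges and all weights equal $1$. Thus $w(G)=\frac12(n-3)(n-4)\geq n-4$. Otherwise $G$ has at most $3n-7$ edges, and
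\[
w(G)\geq\tfrac14(n-3)(n-4)+\tfrac12=n-4+\tfrac14(n-5)(n-6)\geq n-4.
\]
This proves the claim.

It follows that $f_2(G)\leq 2n-4\leq 4+2w(G)$. Summing over all facets and using \eqref{eq:weights}, we get $2f_2(Q)\leq 4f_3(Q)+2m_x$. By Proposition \ref{prop:links}(iv), we have $f_3(Q)=d_x-f_1(Q)+f_2(Q)$. Eliminating $f_3(Q)$ proves the lemma.
\end{proof}

Triangles do not contribute to $Z$, so they have to be separated from the other $2$-cells. Let $t_x$ be the number of triangular $2$-cells of $X$ containing $x$.

\begin{lemma}\label{lem:blue}
We have
\[
\sum_{F\ni x,\ |F|\geq4}\bigl(c(F)-3\bigr)\geq f_1(Q)-4d_x-2m_x-3t_x .
\]
\end{lemma}

\begin{proof}
Colour an edge of $Q$ red if the corresponding $2$-cell of $X$ is a triangle, and blue otherwise. There are $t_x$ red edges and $f_1(Q)-t_x$ blue edges. A \emph{red angle} is a pair $(u,R)$, where $R$ is a polygon of $Q$ and $u$ is a vertex of $R$ at which both edges of $R$ are red.

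Fix a vertex $u$ of $Q$, lying on $r_u$ red edges. The link of $u$ in $Q$ is the link of an edge of $X$, so its graph is simple and planar. The vertices of this graph are the edges of $Q$ at $u$, and its edges are the polygons of $Q$ at $u$. Hence the red angles at $u$ are the edges of a simple planar graph on $r_u$ vertices, and there are at most $3r_u$ of them. As $\sum_u r_u=2t_x$, there are at most $6t_x$ red angles in total.

A polygon with exactly one blue edge has at least one red angle, and a polygon with no blue edge has at least three. So in every polygon the number of blue edges plus the number of red angles is at least two. Summing over all polygons and applying Lemma \ref{lem:polygons}, we obtain
\[
\sum_{F\ni x,\ |F|\geq4}c(F)\geq 2f_2(Q)-6t_x\geq 4f_1(Q)-4d_x-2m_x-6t_x .
\]
Subtracting $3(f_1(Q)-t_x)$ from both sides gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
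We sum Lemma \ref{lem:blue} over all vertices $x$. Since $\sum_x f_1(\lk(x))=f_{02}$ and $\sum_x t_x=3p_3$, we get
\[
f_{02}-8f_1-2M-9p_3\leq\sum_{F:\,|F|\geq4}|F|\bigl(c(F)-3\bigr).
\]
The right-hand side is at most $4Z$, because $c(F)\geq3$ and $|F|\leq4(|F|-3)$ for $|F|\geq4$.
\end{proof}

\subsection{The Gauss--Bonnet type inequality}

It remains to combine the two estimates with the formula for the total curvature.

\begin{proof}[Proof of Theorem \ref{thm:GB}]
By \eqref{eq:corners} and Proposition \ref{prop:lower},
\[
\sum_x d_x(d_x-1)=2f_{02}+2M\leq 16f_1+18p_3+6M+8Z.
\]
For $|F|\geq5$ we have $|F|(4-|F|)\leq-5(|F|-4)$. Hence \eqref{eq:total} gives
\[
9\sum_e\kappa(e)\leq 18f_1+27p_3-45L-18M.
\]
Adding the two inequalities and applying Proposition \ref{prop:upper}, we obtain
\begin{align*}
9\sum_e\kappa(e)+\sum_x d_x(d_x-1)&\leq 34f_1+45(p_3-L)+8Z-12M\\
&\leq 34f_1+45(4f_1-10f_0+10\chi)-22Z-12M\\
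&\leq 214f_1-450f_0+450\chi .
\end{align*}
Since $214f_1=107\sum_x d_x$, this is \eqref{eq:GB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
We have $\sum_e\kappa(e)=\frac12\mathcal K\rho f_0$ and $\sum_x d_x^2\geq\rho^2f_0$. Dividing \eqref{eq:GB} by $f_0\geq6$ and using $\chi=2$, we get
\[
\rho\left(\rho+\tfrac92\mathcal K-108\right)\leq\frac{900}{f_0}-450<0. \qedhere
\]
\end{proof}

\section{Volume of Forman-positive complexes}\label{sec:volume}

In this section $X$ is a polytopal complex of arbitrary dimension. For a function $h$ on its vertices, let
\[
\Delta h(x):=\sum_{y\sim x}\bigl(h(y)-h(x)\bigr)
\]
be the non-normalized Laplacian. The next lemma says that Forman curvature is a lower bound for the non-normalized Ollivier curvature of \cite{MW}. It is contained in \cite[Theorem 1.2]{JM}, and we include a direct proof.

\begin{lemma}\label{lem:comparison}
Suppose that $|h(u)-h(v)|\leq1$ for all edges $uv$. If $xy$ is an edge with $h(y)=h(x)+1$, then
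\[
\Delta h(x)-\Delta h(y)\geq\kappa(xy).
\]
\end{lemma}

\begin{proof}
We have
\[
\Delta h(x)-\Delta h(y)=2+\sum_{u\sim x,\ u\neq y}\bigl(h(u)-h(x)\bigr)+\sum_{v\sim y,\ v\neq x}\bigl(h(y)-h(v)\bigr).
\]
Let $F$ be a $2$-cell containing $xy$, and let $u,x,y,v$ be consecutive vertices on its boundary, with $u=v$ if $F$ is a triangle. The vertices $u$ and $v$ are joined by a path of length $|F|-3$. So the term of $u$ in the first sum and the term of $v$ in the second add up to
\[
1+h(u)-h(v)\geq 4-|F|.
\]
Different $2$-cells use different terms. The remaining terms correspond to the $m(xy)$ open corners containing $xy$, and each is at least $-1$. The lemma now follows from \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $o$ be a vertex of degree $\delta$, and let $h$ be the graph distance from $o$. Write $S_i$ for the set of vertices at distance $i$ from $o$, and $E_i$ for the number of edges between $S_i$ and $S_{i+1}$. Then $E_0=\delta$, and $|S_i|\leq E_{i-1}$ for $i\geq1$.

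We have $\Delta h(o)=\delta$. Applying Lemma \ref{lem:comparison} along a shortest path from $o$ shows that $\Delta h(x)\leq\delta-i$ for all $x\in S_i$. Hence
\begin{equation}\label{eq:flux}
E_i-E_{i-1}=\sum_{x\in S_i}\Delta h(x)\leq(\delta-i)|S_i|\qquad\text{for }i\geq1.
\end{equation}
For $1\leq i\leq\delta$ this gives $E_i\leq(\delta-i+1)E_{i-1}$. Thus
\[
E_i\leq\frac{\delta\cdot\delta!}{(\delta-i)!}\qquad\text{for }0\leq i\leq\delta .
\]
For $i>\delta$, inequality \eqref{eq:flux} gives $|S_i|\leq E_{i-1}-E_i$, and so $\sum_{i>\delta}|S_i|\leq E_\delta$. Altogether,
\[
f_0(X)\leq1+\sum_{i=0}^{\delta}E_i\leq1+\delta\sum_{j=0}^{\delta}\frac{\delta!}{j!}=1+\delta\lfloor\mathrm e\,\delta!\rfloor .
\]
Equality is attained by the complex in Example \ref{ex:words} below.
\end{proof}

\begin{example}\label{ex:words}
Let $\delta\geq1$. Put $q_1:=\delta$ and $q_j:=\delta-j+2$ for $2\leq j\leq\delta+2$. We take as vertices all words $a_1\cdots a_i$ with $0\leq i\leq\delta+1$ and $a_j\in\{1,\ldots,q_j\}$. Two words of the same length are joined by a \emph{horizontal} edge if they differ in exactly one position. A word $w$ is joined by a \emph{vertical} edge to each word $wa$ obtained by appending a letter. The $2$-cells are all triangles of this graph, together with the following $4$-cycles:
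\begin{itemize}
\item those formed by four words of the same length that agree outside two positions and run through two letters in each of these positions;
\item those of the form $w,w',w'a,wa$, where $w$ and $w'$ are joined by a horizontal edge.
\end{itemize}
Each of these $4$-cycles is induced and is determined by either of its diagonals. So the intersection property holds, and we obtain a connected polytopal complex. The empty word has degree $\delta$, and the number of vertices is
\[
1+\sum_{i=1}^{\delta+1}q_1\cdots q_i=1+\delta\lfloor\mathrm e\,\delta!\rfloor .
\]

A horizontal edge lies in no open corner, so its curvature is at least $2$ by \eqref{eq:kappa}. Now consider a vertical edge joining a word $w$ of length $i$ to $wa$. It lies in $q_{i+1}-1$ triangles. It forms an open corner with each of the $q_{i+2}$ edges from $wa$ to a longer word. If $i\geq1$, it also forms one with the edge from $w$ to a shorter word, and it lies in no other open corner. By \eqref{eq:kappa}, its curvature is $1+q_1-q_2=1$ for $i=0$, and $q_{i+1}-q_{i+2}=1$ for $i\geq1$. Hence the complex is Forman-positive.
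\end{example}

\section{Applications to finiteness}\label{sec:app}

Let $X$ be a Forman-positive polytopal $4$-manifold. Then $\sum_e\kappa(e)\geq f_1=\frac12\sum_x d_x$, and Theorem \ref{thm:GB} gives
\begin{equation}\label{eq:positive}
\sum_x\varphi(d_x)\leq450\,\chi(X),\qquad\text{where }\varphi(t):=t^2-\tfrac{207}{2}\,t+450 .
\end{equation}
The function $\varphi$ is convex, and it is increasing for $t\geq52$. We have $\varphi(100)=100$ and $\varphi(104)=502$.

\subsection{Finiteness of $5$-polytopes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be the average degree of a Forman-positive $5$-polytope. By \eqref{eq:positive} and convexity, $f_0\,\varphi(\rho)\leq900$. If $\rho\geq100$, then $f_0\geq101$ and $\varphi(\rho)\geq100$, which is a contradiction. Hence $\rho<100$, and some vertex has degree at most $99$. Theorem \ref{thm:volume} now yields
\[
f_0\leq1+99\lfloor\mathrm e\cdot99!\rfloor<10^{159}. \qedhere
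\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alldim}]
There are only finitely many combinatorial types of polytopes with a given number of vertices, so the case $d=5$ follows from Theorem \ref{thm:main}. The other cases are proved in \cite{DERS}, and they can also be seen as follows.

If $P$ is Forman-positive, then so is the prism $P\times[0,1]$. Indeed, by \eqref{eq:kappa}, the edges in the two copies of $P$ keep their curvature, and all other edges have curvature $2$. Thus Theorem \ref{thm:main} also bounds the number of vertices for $d=3,4$. For $d\geq6$, the cyclic $d$-polytope with $n>d$ vertices has the $2$-skeleton of a simplex, so all its edges have curvature $n$.
\end{proof}

\subsection{Finiteness of decompositions of $4$-manifolds}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
If every vertex has degree at least $104$, then \eqref{eq:positive} gives $502f_0\leq450\,\chi(X)$, and hence $f_0\leq\chi(X)$. Otherwise some vertex has degree at most $103$, and Theorem \ref{thm:volume} gives
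\[
f_0\leq1+103\lfloor\mathrm e\cdot103!\rfloor<10^{167}.
\]
Since each cell is determined by its vertices, there are only finitely many polytopal complexes with a given number of vertices. This proves the second assertion.
\end{proof}

We end with a well-known family of cubical manifolds, the power complexes (see \cite{Kuehnel}). It shows that the Euler characteristic cannot be dropped from Theorem \ref{thm:manifold}, and that Theorem \ref{thm:GB} is sharp up to a constant factor.

\begin{example}\label{ex:power}
For $n\geq5$, let $K$ be the boundary complex of the cyclic $4$-polytope with vertex set $\{1,\ldots,n\}$. Its face numbers are $n$, $\binom n2$, $n(n-3)$ and $\frac12n(n-3)$. Let $X_n$ consist of those faces of the cube $[0,1]^n$ whose set of free coordinates is empty or a face of $K$. Every vertex link of $X_n$ is isomorphic to $K$, so $X_n$ is a polytopal $4$-manifold.

The graph of $K$ is complete, so $X_n$ contains the whole $2$-skeleton of the cube. Therefore $X_n$ has $2^n$ vertices, all of degree $n$, and all its edges have curvature $2$. For $1\leq k\leq4$ it has $2^{n-k}f_{k-1}(K)$ cells of dimension $k$, which gives
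\[
\chi(X_n)=2^{n-5}(n^2-11n+32).
\]
Thus there are Forman-positive polytopal $4$-manifolds with arbitrarily many vertices. Moreover, the left-hand side of \eqref{eq:GB} equals $(32+o(1))\,\chi(X_n)$ as $n\to\infty$. So the factor $450$ on the right-hand side cannot be replaced by any number smaller than $32$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bjorner} A. Bj\"orner, Posets, regular CW complexes and Bruhat order, European J. Combin. 5 (1984), 7--16.
\bibitem{DERS} J. A. De Loera, J. Eddy, S. J. Robertson and J. A. Samper, Discrete curvatures and convex polytopes, arXiv:2510.11894, 2025.
\bibitem{DM} M. DeVos and B. Mohar, An analogue of the Descartes--Euler formula for infinite graphs and Higuchi's conjecture, Trans. Amer. Math. Soc. 359 (2007), 3287--3300.
\bibitem{Forman} R. Forman, Bochner's method for cell complexes and combinatorial Ricci curvature, Discrete Comput. Geom. 29 (2003), 323--374.
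\bibitem{Ghidelli} L. Ghidelli, On the largest planar graphs with everywhere positive combinatorial curvature, J. Combin. Theory Ser. B 158 (2023), 226--263.
\bibitem{Higuchi} Y. Higuchi, Combinatorial curvature for planar graphs, J. Graph Theory 38 (2001), 220--229.
\bibitem{JM} J. Jost and F. M\"unch, Characterizations of Forman curvature, arXiv:2110.04554, 2021.
\bibitem{Kalai87} G. Kalai, Rigidity and the lower bound theorem I, Invent. Math. 88 (1987), 125--151.
\bibitem{Kalai88} G. Kalai, A new basis of polytopes, J. Combin. Theory Ser. A 49 (1988), 191--209.
\bibitem{Kalai90} G. Kalai, On low-dimensional faces that high-dimensional polytopes must have, Combinatorica 10 (1990), 271--280.
\bibitem{Kuehnel} W. K\"uhnel, Tight polyhedral submanifolds and tight triangulations, Lecture Notes in Math. 1612, Springer, 1995.
\bibitem{LW} L. Lu and Z. Wang, On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature, arXiv:2010.03716, 2020.
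\bibitem{MW} F. M\"unch and R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, Adv. Math. 356 (2019), 106759; arXiv:1712.00875.
\bibitem{Munkres} J. R. Munkres, Elements of algebraic topology, Addison-Wesley, 1984.
\bibitem{Ziegler} G. M. Ziegler, Lectures on polytopes, Grad. Texts in Math. 152, Springer, 1995.
\end{thebibliography}

\end{document}
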